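\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\RR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{D_\varphi}
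\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Logarithmic Sobolev Inequalities]{A Direct Proof of the Sharp Logarithmic Sobolev Inequality for $q$-Araki-Woods Ornstein-Uhlenbeck Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wu's sharp $2$-logarithmic Sobolev inequality for $q$-Araki-Woods Ornstein-Uhlenbeck semigroups, $-1<q<1$.
The proof is an induction on the degree of a Wick polynomial.
It needs no qubit inequality, spin model, central limit theorem, ultraproduct or discretization of the modular spectrum.
We also recover the exact hypercontractive time for $1<p\le2\le r<\infty$ and the optimal Gross curve.
\end{abstract}

\maketitle

\section{Introduction}

Nelson \cite{Nel73} found the hypercontractive time of the classical Ornstein-Uhlenbeck semigroup, and Gross \cite{Gro75} showed that this estimate is the integrated form of a logarithmic Sobolev inequality.
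Olkiewicz and Zegarlinski \cite{OZ99} developed the corresponding theory for weighted noncommutative $L^p$ spaces.

The fermionic case was settled by Carlen and Lieb \cite{CL93}.
Biane \cite{Bia97} treated the $q$-Gaussian algebras by approximating them with spin systems.
Lee and Ricard \cite{LR11} carried this method to the $q$-Araki-Woods algebras, where hypercontractivity requires the generator $A$ of the deformation to be bounded.
In 2026, Wu \cite{Wu26} determined the optimal $2$-logarithmic Sobolev constant:
\[
 \alpha_2=\frac{2\tanh(\beta/4)}{\beta},\qquad \beta=\log\norm A .
\]
That proof starts with a sharp inequality for a thermal qubit and extends it to the baby Fock model by King's block matrix inequality \cite{Kin03}.
It reaches the limit through Speicher's central limit theorem, ultraproducts and Nou's discretization \cite{Nou06}, and then differentiates R\'enyi divergences in type III.
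The recent treatment of the bosonic semigroup by Beigi and Mehrabi \cite{BM26} also starts from qubits.

In this paper, we prove Wu's theorem (Theorem~\ref{thm:main}) without a finite model.
The idea is easiest to see for the Gaussian measure.
There, integration by parts and H\"older's inequality give
\[
 -\frac d{dt}\norm{P_tf}_p^2\le 2(p-1)\sum_j\norm{\partial_jP_tf}_p^2,\qquad p>2 .
\]
If $f$ is a polynomial, each $\partial_jP_tf$ has smaller degree.
Induction and integration in $t$ therefore yield $\norm f_p^2\le\sum_n(p-1)^n\norm{f_n}_2^2$, where $f_n$ is the $n$th chaos component.
We show that this argument works in a $q$-Araki-Woods algebra.
The partial derivatives take values in the doubled algebra, with the left action twisted by a rotation through the angle $\arccos q$.
A modular frequency $v$ rescales the left action by $e^{v/p}$, so the derivative $p-1$ of $s^{p-1}$ at $1$ is replaced by the divided difference between $e^{v/p}$ and $1$.
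This accounts for the hyperbolic constant.

Several ingredients have earlier sources.
The gradient and the rotations of the doubled algebra appear in \cite{LP99,Avs11}; for the non-tracial case see \cite[Section~4]{Wu26}, which credits Lee, Xu, Youn and Zhang.
Lemma~\ref{lem:erase} refines the known fact, central to the It\^o calculus of Donati-Martin \cite{DM03}, that placing a new $q$-Gaussian on both sides of an operator produces the second quantization of $q$.
Lemma~\ref{lem:holder} is a two-weight form of the second derivative estimate behind \cite{BCL94,RX16}, and is close to an infinitesimal version of King's inequality.
The chain rule with divided differences is that of Cipriani and Sauvageot \cite{CS03}.
It has recently been combined with integration along a semigroup by Yao \cite{Yao26}, for sharp logarithmic Sobolev inequalities on free groups and crossed products, and by Gao, Junge, Xu and Zhang \cite{GJXZ26}, for $L^p$-Poincar\'e inequalities.
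Computing relative entropy from widely spread states on the crossed product is familiar in quantum field theory; see \cite{KLS23}.
For optimality we perturb in the same directions as \cite{Wu26}.

Section~2 fixes the notation and proves two elementary lemmas.
Section~3 contains the proof of the sharp inequality.
Section~4, which is not needed for that proof, derives the exact hypercontractive time for $1<p\le2\le r<\infty$ and the Gross curve, both first obtained in \cite{Wu26}.
We do not discuss the modified and reverse inequalities of \cite{Wu26}, or its conjecture on the exact time for the remaining exponents.

\section{Preliminaries}

Inner products are linear in the second variable, and $p'$ is the exponent conjugate to $p$.
Quotients of hyperbolic or exponential functions are extended by continuity at zero.

\subsection{\texorpdfstring{$L^p$}{Lp} spaces and relative entropy}
Let $\cM$ be a von Neumann algebra with a faithful normal state $\ph$, cyclic vector $\Omega$ and modular objects $\Delta,J,\sigma_t$.
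The crossed product $\cR=\cM\rtimes_\sigma\RR$ is generated by $\cM$ and unitaries $\D^{it}$ that implement $\sigma_t$.
The dual action $\gamma_s$ fixes $\cM$ and sends $\D$ to $e^{-s}\D$, and the canonical trace satisfies $\tau\circ\gamma_s=e^{-s}\tau$.
The Haagerup spaces $L^p(\cM)$ consist of operators affiliated with $\cR$, and $\D\in L^1(\cM)$ is the density of $\ph$; see \cite{Ter81}.
We identify $a\Omega$ with $a\D^{1/2}$.
For $x\in\cR$, $z\in L^p(\cM)$ and $a\in\cM$ we write
\[
 \norm x_{p,\tau}=\tau(|x|^p)^{1/p},\qquad
 \norm z_p=\tr(|z|^p)^{1/p},\qquad
 \norm a_{p,\ph}=\norm{\D^{1/(2p)}a\D^{1/(2p)}}_p .
\]
On $L^2(\cR,\tau)$, the inner product is $\ip xy_\tau=\tau(x^*y)$, and $L_y,R_z$ denote left and right multiplication.

For a bounded interval $I$, put $e_I=\mathbf 1_I(\log\D)$.
The construction of $\tau$ from dual weights gives
\begin{equation}\label{eq:trace}
 \tau\big(a\,g(\log\D)\big)=\ph(a)\int_\RR g(s)e^{-s}\,ds,
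 \qquad \tau(e_Ize_I)=|I|\tr(z)
\end{equation}
for $a\in\cM$, $z\in L^1(\cM)$ and bounded Borel $g$ of compact support.
In particular,
\[
 \rho_I=|I|^{-1}\D e_I
\]
is the $\tau$-density of a state of $\cR$ that extends $\ph$.

We use three standard properties of Araki's relative entropy $D(\cdot\Vert\cdot)$ \cite[Chapter~5]{OP93}.
It does not increase under restriction to a subalgebra.
It is lower semicontinuous for norm convergence of states.
It equals $\tau(\varrho\log\varrho-\varrho\log\rho)$ for bounded densities $\varrho,\rho$ in a corner of finite trace in which $\rho$ is invertible.

\subsection{\texorpdfstring{$q$}{q}-Araki-Woods Ornstein-Uhlenbeck semigroups}
We refer to \cite{BKS97,Hia03} for the facts recalled here.
Fix $-1<q<1$ and a strongly continuous orthogonal group $U_t=A^{it}$ on a separable real Hilbert space $\cH_\RR$.
Let $\cH$ be the completion of the complexification for the inner product $\ip{2A(1+A)^{-1}\cdot}{\cdot}$.
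The $q$-Fock space over $\cH$ has orthogonal levels and the inner product
\begin{equation}\label{eq:qinner}
 \ip{f_1\otimes\cdots\otimes f_n}{g_1\otimes\cdots\otimes g_n}
 =\sum_{\varsigma\in S_n}q^{\operatorname{inv}(\varsigma)}\prod_i\ip{f_i}{g_{\varsigma(i)}} .
\end{equation}
From now on $\cM$ is the $q$-Araki-Woods algebra, generated by the fields $W(h)=\ell_q(h)+\ell_q(h)^*$ with $h\in\cH_\RR$, and $\ph$ is the vacuum state.
We write $\cF(T)=\bigoplus_nT^{\otimes n}$ and put
\[
 K=-\log A,\qquad \beta=\log\norm A=\norm K\in[0,\infty].
\]
Then $\Delta^{it}=\cF(e^{itK})$, and the spectrum of $K$ is symmetric about zero.

Let $\cL$ be the number operator.
The Ornstein-Uhlenbeck semigroup is given by $\Phi_t(x)\Omega=e^{-t\cL}x\Omega$.
For a nonzero vector $\xi$, let $\psi_\xi=\ip\xi{\cdot\,\xi}/\norm\xi^2$ be its state on $\cM$.
For $0\ne x\in\cM_+$ and $\xi=\D^{1/4}x\D^{1/4}=\Delta^{1/4}x\Omega$, set
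\[
 \Ent_{2,\ph}(x)=\norm\xi^2D(\psi_\xi\Vert\ph),\qquad
 \cE_{2,\ph}(x)=\norm{\cL^{1/2}\xi}^2\in[0,\infty].
\]
As in \cite{Wu26}, $\alpha_2(\cL)$ is the largest constant for which $\alpha_2(\cL)\Ent_{2,\ph}\le\cE_{2,\ph}$.

Suppose that $\beta<\infty$.
The Wick words $W(h_1\cdots h_n)$ with letters $h_i\in\cH$ are determined by $W(h_1\cdots h_n)\Omega=h_1\otimes\cdots\otimes h_n$.
They span a weak-$*$ dense $*$-subalgebra $\cP$ of $\cM$.
We identify $\cP$ with $\cP\Omega$, so that $\cL$ and $\cF(T)$ act on $\cP$ and $\ip ab=\ph(a^*b)$.
With $\kappa(f,g)=\ph(W(f)W(g))$, and a check marking an omitted letter,
\begin{equation}\label{eq:wick}
\begin{aligned}
 W(f)W(h_1\cdots h_n)&=W(fh_1\cdots h_n)+\sum_iq^{i-1}\kappa(f,h_i)W(h_1\cdots\check h_i\cdots h_n),\\
 W(h_1\cdots h_n)W(f)&=W(h_1\cdots h_nf)+\sum_iq^{n-i}\kappa(h_i,f)W(h_1\cdots\check h_i\cdots h_n).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:cutoff}
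Suppose that $\beta<\infty$ and $a\in\cP$ has degree at most $n$.
Let $I=[-R,R]$ and $I'=[-R-n\beta,R+n\beta]$.
Then $ae_I=e_{I'}ae_I$ and $\tau(a\rho_Ia^*\log\D)=\ip{a\Omega}{(\log\Delta)a\Omega}$.
\end{lemma}
\begin{proof}
By \eqref{eq:trace},
\[
 \tau(a\rho_Ia^*\D^{it})=\tau\big(a^*\sigma_t(a)\D^{it}\rho_I\big)
 =\ip{a\Omega}{\Delta^{it}a\Omega}\,\frac1{|I|}\int_Ie^{its}\,ds .
\]
So the distribution of $\log\D$ for the density $a\rho_Ia^*$ is the convolution of the uniform distribution on $I$ with the spectral measure of $\log\Delta$ at $a\Omega$.
The latter is supported in $[-n\beta,n\beta]$.
Both claims follow.
\end{proof}

For $p>2$, the divided difference of the function $s|s|^{p-2}$ is
\begin{equation}\label{eq:kp}
 k_p(s,t)=(p-1)\int_0^1|us+(1-u)t|^{p-2}\,du\ \le\ k_p(|s|,|t|).
\end{equation}
We also define
\[
 B_p(v)=\frac{\sinh(v/(2p'))}{\sinh(v/(2p))},\qquad
 b_p(v)=\frac{e^{v/p'}-1}{e^{v/p}-1},\qquad
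 F(v)=\frac v2\coth\frac v4 .
\]
Direct computation gives $b_2=B_2=1$, $b_p(v)=k_p(e^{v/p},1)$ for $p>2$, and
\begin{equation}\label{eq:scalar}
 b_p(v)=e^{(1/2-1/p)v}B_p(v),\qquad
 2\,\partial_pB_p(v)\big|_{p=2}=F(v),\qquad
 2\,\partial_pb_p(v)\big|_{p=2}=F(v)+\frac v2 .
\end{equation}
Since $u\coth u$ increases on $[0,\infty)$, the even functions $F$ and $B_p$, $p\ge2$, are nondecreasing in $|v|$.

\begin{lemma}\label{lem:holder}
Let $p>2$, and let $y\ge0$, $z\ge0$ and $\eta$ be elements of a semifinite von Neumann algebra whose supports have finite trace $\tau$.
Then
\[
 \ip\eta{k_p(L_y,R_z)\eta}_\tau\le k_p\big(\norm y_{p,\tau},\norm z_{p,\tau}\big)\norm\eta_{p,\tau}^2 .
\]
\end{lemma}
\begin{proof}
By the integral in \eqref{eq:kp} and homogeneity, it suffices to show that $\norm{T^{(p-2)/2}\eta}_{2,\tau}\le1$, where $T=L_y+R_z$, when $\norm y_{p,\tau}+\norm z_{p,\tau}=1=\norm\eta_{p,\tau}$.
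Let $m$ be the integer with $p-2\le m<p-1$, and let $\eta=w|\eta|$ be the polar decomposition.
On the strip $0\le\Re\zeta\le m$, put
\[
 \eta_\zeta=w|\eta|^{(p-\zeta)/2},\qquad G(\zeta)=T^{\zeta/2}\eta_\zeta ,
\]
where complex powers vanish on kernels.
The $L^2$-valued function $G$ is bounded and continuous, and is holomorphic inside the strip.
If $\Re\zeta=0$, then $\norm{G(\zeta)}_{2,\tau}\le\norm{\eta_\zeta}_{2,\tau}=1$.
If $\Re\zeta=m$, then $\norm{\eta_\zeta}_{2p/(p-m),\tau}=1$, and H\"older's inequality gives
\[
 \norm{G(\zeta)}_{2,\tau}^2=\sum_j\binom mj\tau(\eta_\zeta^*y^j\eta_\zeta z^{m-j})
 \le\sum_j\binom mj\norm y_{p,\tau}^j\norm z_{p,\tau}^{m-j}=1 .
\]
By the three lines theorem, $G(p-2)=T^{(p-2)/2}\eta$ has norm at most $1$.
\end{proof}

\section{\texorpdfstring{$2$}{2}-Logarithmic Sobolev Inequality}

The proof has three steps.
First, we decompose the gradient into partial derivatives of smaller degree.
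Second, we prove an $L^p$ estimate in the crossed product by induction on the degree.
Finally, we differentiate it at $p=2$ and check that the constant is optimal.
Until Theorem~\ref{thm:main}, we assume that $\beta<\infty$.

\subsection{Partial derivatives of Wick polynomials}
Let $\widehat\cM$, $\widehat\cP$ and $\widehat\cR$ be the objects associated with $(\cH_\RR\oplus\cH_\RR,U\oplus U)$, which has the same $\beta$.
We identify $h$ with $h\oplus0$, write $h'=0\oplus h$, and keep the symbols $\ph,\D,\tau,K$.
The rotation that sends $h$ to $h\cos\theta+h'\sin\theta$ and $h'$ to $-h\sin\theta+h'\cos\theta$ induces an automorphism $\alpha_\theta$ of $\widehat\cM$.
Let $\bE:\widehat\cM\to\cM$ be the $\ph$-preserving conditional expectation.
Both maps commute with $\sigma_t$, so they extend to $\widehat\cR$, fixing $\D^{it}$ and preserving $\tau$.

For $a\in\cP$, let $\partial a=\frac d{d\theta}\alpha_\theta(a)|_{\theta=0}$.
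On a Wick word, $\partial$ primes one letter in all possible ways.
It commutes with $\cF(g(K))$ for bounded Borel $g$, and
\begin{equation}\label{eq:mehler}
 \bE\alpha_\theta(a)=(\cos\theta)^{\cL}a,\qquad
 \ip{\partial a}{\partial b}=\ip a{\cL b}\qquad(a,b\in\cP).
\end{equation}
The second identity is read off from \eqref{eq:qinner}.

By the spectral theorem, we may write $\cH=L^2(\Sigma,\mu)$, with $K$ the multiplication by a function $v:\Sigma\to[-\beta,\beta]$.
Put
\[
 \pi=\alpha_{\arccos q},\qquad \tilde f=qf+\sqrt{1-q^2}\,f',
\]
so that $\pi$ replaces each unprimed letter $f$ by $\tilde f$.
Let $\cP_1\subset\widehat\cP$ be the span of the words with one primed letter and all other letters unprimed.
It is a $\cP$-bimodule and contains $\partial\cP$.
For $\omega\in\Sigma$, we erase the primed letter by the rule
\begin{equation}\label{eq:erase}
 c=W(f_1\cdots f_k\,h'\,g_1\cdots g_l)\longmapsto
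 c_\omega=h(\omega)\,W(\tilde f_1\cdots\tilde f_k\,g_1\cdots g_l).
\end{equation}
This is linear in each letter, so it defines a linear map from $\cP_1$ to the algebraic tensor product of $L^2(\Sigma,\mu)$ and $\widehat\cP$.
The elements $(\partial a)_\omega$ are our partial derivatives.
They have smaller degree than $a$.

\begin{lemma}\label{lem:erase}
For $c,c^\circ\in\cP_1$, $a,b\in\cP$ and bounded Borel $g$,
\begin{gather}
 \ip c{c^\circ}=\int_\Sigma\ip{c_\omega}{c^\circ_\omega}\,d\mu(\omega),\label{eq:iso}\\
 (acb)_\omega=\pi(a)c_\omega b,\qquad
 \big(\cF(g(K))c\big)_\omega=g(v(\omega))\,\cF(g(K))c_\omega .\label{eq:module}
\end{gather}
\end{lemma}
\begin{proof}
For unprimed letters, we have $\ip{\tilde f}{\tilde g}=\ip fg$ and $\ip{\tilde f}g=\ip f{\tilde g}=q\ip fg$.
The same relations hold for $\kappa$.

In the expansion \eqref{eq:qinner} of the inner product of two words of $\cP_1$, the primed letters must be paired with each other.
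Erasing this pair removes one inversion for each pair that joins a letter to the left of one primed letter with a letter to the right of the other.
These are exactly the pairs that receive a factor $q$ from the substitution in \eqref{eq:erase}.
This proves \eqref{eq:iso}.

For the first identity in \eqref{eq:module}, it suffices to multiply a word by a single $W(f)$ on either side and use \eqref{eq:wick}.
The letter $f$ does not contract with $h'$.
When $h'$ is erased, a contraction across $h'$ loses one power of $q$, and the substitution restores it.
All other terms are unchanged.
The last identity is immediate from \eqref{eq:erase}.
\end{proof}

\subsection{An \texorpdfstring{$L^p$}{Lp} estimate in the crossed product}
Fix $p>2$, and let $d\ne0$ be a bounded nonnegative function of $\log\D$ with compact support.
For $a\in\cP$, the element $ad\in\cR$ is bounded and its supports have finite trace.
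By \eqref{eq:trace}, $\norm{ad}_{2,\tau}=\norm{a\Omega}\norm d_{2,\tau}$.

\begin{lemma}\label{lem:dissipation}
For $a\in\cP$ and $x=ad$,
\[
 \Re\ip{(\cL a)d}{x|x|^{p-2}}_\tau
 \le\norm x_{p,\tau}^{p-2}\int_\Sigma b_p(v(\omega))\,\norm{(\partial a)_\omega d}_{p,\tau}^2\,d\mu(\omega).
\]
\end{lemma}
\begin{proof}
Put $c=\partial a$ and $\eta=cd$.
We begin by integrating by parts.
For $w\in L^2(\cR,\tau)$, \eqref{eq:mehler} gives
\begin{equation}\label{eq:parts}
 \ip{\alpha_\theta(x)-x}{\alpha_\theta(w)-w}_\tau
 =2\big\langle\big(a-(\cos\theta)^{\cL}a\big)d,\,w\big\rangle_\tau .
\end{equation}
In $M_2(\widehat\cR)$, with the trace $\operatorname{Tr}\otimes\tau$, let
\[
 X=\begin{pmatrix}0&x\\x^*&0\end{pmatrix},\qquad
 Y=\frac d{d\theta}\alpha_\theta(X)\Big|_{\theta=0}=\begin{pmatrix}0&\eta\\\eta^*&0\end{pmatrix}.
\]
If $f$ is an odd real polynomial with divided difference $f^{[1]}$, then $f(X)$ has off-diagonal entries $w,w^*$ and zero diagonal.
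By the Leibniz rule, the derivative of $\alpha_\theta(f(X))$ at zero is $f^{[1]}(L_X,R_X)Y$.
Dividing \eqref{eq:parts} by $\theta^2$ and letting $\theta\to0$, we obtain
\[
 2\Re\ip{(\cL a)d}w_\tau=\ip Y{f^{[1]}(L_X,R_X)Y}.
\]
Both sides are continuous for $C^1$ convergence of odd functions $f$ on $[-\norm x,\norm x]$.
We may therefore take $f(s)=s|s|^{p-2}$, for which $w=x|x|^{p-2}$.
By \eqref{eq:kp}, the right side is then at most $\ip Y{k_p(L_{|X|},R_{|X|})Y}$.
Here $|X|=\operatorname{diag}(|x^*|,|x|)$, and the two entries of $Y$ contribute equally because $k_p$ is symmetric.
Thus
\begin{equation}\label{eq:chain}
 \Re\ip{(\cL a)d}{x|x|^{p-2}}_\tau\le\ip\eta{k_p(L_{|x^*|},R_{|x|})\eta}_\tau .
\end{equation}

Next, put $\eta_\omega=c_\omega d$ and $\pi_\omega=\pi\circ\gamma_{-v(\omega)}$.
We claim that
\begin{equation}\label{eq:fibres}
 \ip\eta{y\eta z}_\tau=\int_\Sigma\ip{\eta_\omega}{\pi_\omega(y)\eta_\omega z}_\tau\,d\mu(\omega)
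 \qquad(y,z\in\cR).
\end{equation}
For $b\in\cP$ and $t\in\RR$, we have
\[
 \bE\big(c^*b\,\sigma_t(c)\big)
 =\int_\Sigma e^{itv(\omega)}\,\bE\big(c_\omega^*\pi(b)\sigma_t(c_\omega)\big)\,d\mu(\omega),
\]
since Lemma~\ref{lem:erase} shows that the two sides agree under each functional $\ph(\,\cdot\,b_1)$, $b_1\in\cP$.
Multiply by $d$ on the left and by $\D^{it}dz$ on the right, and take the trace.
As $\pi_\omega(b\D^{it})=e^{itv(\omega)}\pi(b)\D^{it}$, this gives \eqref{eq:fibres} for $y=b\D^{it}$.
Such elements span a weak-$*$ dense subspace of $\cR$.
Both sides of \eqref{eq:fibres} are normal in $y$, the right side being a Bochner integral in the predual.
The claim follows.

Apply \eqref{eq:fibres} to powers of $|x^*|$ and $|x|$, and approximate $k_p$ uniformly by polynomials.
The right side of \eqref{eq:chain} becomes
\[
 \int_\Sigma\ip{\eta_\omega}{k_p(L_{\pi_\omega(|x^*|)},R_{|x|})\eta_\omega}_\tau\,d\mu(\omega).
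\]
Since $\tau\circ\pi_\omega=e^{v(\omega)}\tau$, we have $\norm{\pi_\omega(|x^*|)}_{p,\tau}=e^{v(\omega)/p}\norm x_{p,\tau}$.
Lemma~\ref{lem:holder} bounds the integrand by $\norm x_{p,\tau}^{p-2}\,k_p(e^{v(\omega)/p},1)\norm{\eta_\omega}_{p,\tau}^2$, as required.
\end{proof}

\begin{proposition}\label{prop:core}
For every $a\in\cP$,
\begin{equation}\label{eq:core}
 \norm{ad}_{p,\tau}^2\le\norm d_{p,\tau}^2\,\ip a{\cF(b_p(K))a}.
\end{equation}
\end{proposition}
\begin{proof}
Normalize $\norm d_{p,\tau}=1$ and write $Q=\cF(b_p(K))$.
We use induction on the degree of $a$, simultaneously for all $(\cH_\RR,U)$ with $A$ bounded.
In degree zero there is equality.
Let $a$ have positive degree, and put $a_t=\Phi_t(a)$ and $x_t=a_td\ne0$.
Differentiating the $L^p$ norm and using Lemma~\ref{lem:dissipation}, we get
\[
 -\frac d{dt}\norm{x_t}_{p,\tau}^2
 =2\norm{x_t}_{p,\tau}^{2-p}\Re\ip{(\cL a_t)d}{x_t|x_t|^{p-2}}_\tau
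 \le2\int_\Sigma b_p(v(\omega))\norm{(\partial a_t)_\omega d}_{p,\tau}^2\,d\mu(\omega).
\]
The induction hypothesis applies to $(\partial a_t)_\omega\in\widehat\cP$.
With Lemma~\ref{lem:erase} and \eqref{eq:mehler}, it bounds the last expression by
\[
 2\int_\Sigma b_p(v(\omega))\ip{(\partial a_t)_\omega}{Q(\partial a_t)_\omega}\,d\mu(\omega)
 =2\ip{\partial a_t}{Q\,\partial a_t}
 =2\ip{a_t}{\cL Qa_t}
 =-\frac d{dt}\ip{a_t}{Qa_t}.
\]
Both $\norm{x_t}_{p,\tau}^2$ and $\ip{a_t}{Qa_t}$ tend to $|\ph(a)|^2$ as $t\to\infty$.
Integration over $[0,\infty)$ gives \eqref{eq:core}.
\end{proof}

\subsection{Sharp \texorpdfstring{$2$}{2}-LSI}

\begin{proposition}\label{prop:lsi}
For every unit vector $\xi\in\dom\cL^{1/2}$ with $J\xi=\xi$,
\[
 D(\psi_\xi\Vert\ph)\le F(\beta)\norm{\cL^{1/2}\xi}^2 .
\]
\end{proposition}
\begin{proof}
The space $\cP\Omega$ is a $J$-invariant core for $\cL^{1/2}$, and $J$ commutes with $\cL$.
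By lower semicontinuity, we may assume that $\xi=a\Omega$ with $a\in\cP$.
Note that $\ip\xi{(\log\Delta)\xi}=0$, because $J(\log\Delta)J=-\log\Delta$.

Take $I$ and $I'$ as in Lemma~\ref{lem:cutoff}, put $\varrho=a\rho_Ia^*$, and apply \eqref{eq:core} with $d=\rho_I^{1/2}$.
Both sides equal $1$ at $p=2$, so we may compare their right derivatives there.
The derivative of $\norm{ad}_{p,\tau}^2$ is $\frac12\tau(\varrho\log\varrho)$, and that of $\norm d_{p,\tau}^2$ is $\frac12\tau(\rho_I\log\rho_I)=-\frac12\log|I|$.
By \eqref{eq:scalar}, the derivative of $\cF(b_p(K))$ is $\frac12\cL_F+\frac14\log\Delta$, where $\cL_F$ applies $F(K)$ to one letter in all possible ways.
Since $\cL_F\le F(\beta)\cL$, we obtain
\[
 \tau(\varrho\log\varrho)\le-\log|I|+F(\beta)\ip\xi{\cL\xi}.
\]
By Lemma~\ref{lem:cutoff}, $\varrho$ lies in $e_{I'}\cR e_{I'}$ and $\tau(\varrho\log\D)=0$.
Hence $\tau(\varrho\log\rho_{I'})=-\log|I'|$.
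By \eqref{eq:trace}, the states with densities $\varrho$ and $\rho_{I'}$ restrict on $\cM$ to $\psi_\xi$ and $\ph$.
Therefore
\[
 D(\psi_\xi\Vert\ph)\le\tau(\varrho\log\varrho-\varrho\log\rho_{I'})
 \le F(\beta)\ip\xi{\cL\xi}+\log\frac{|I'|}{|I|}.
\]
The last term tends to zero as $R\to\infty$.
\end{proof}

\begin{theorem}[Sharp $2$-LSI]\label{thm:main}
Let $-1<q<1$ and $\cH_\RR\ne\{0\}$, and let $\beta=\log\norm A\in[0,\infty]$.
The $q$-Araki-Woods Ornstein-Uhlenbeck semigroup satisfies
\[
 \alpha_2(\cL)=
 \begin{cases}
  1/2,&\beta=0,\\
  2\tanh(\beta/4)/\beta,&0<\beta<\infty,\\
  0,&\beta=\infty.
 \end{cases}
\]
\end{theorem}
\begin{proof}
For $x\ge0$, the vector $\Delta^{1/4}x\Omega$ is fixed by $J$.
So Proposition~\ref{prop:lsi} gives $\alpha_2(\cL)\ge1/F(\beta)$ when $\beta<\infty$.
It remains to prove, with no assumption on $\beta$, that $\alpha_2(\cL)\le1/F(v_0)$ for every $v_0$ in the spectrum of $K$.
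One then takes $v_0=\beta$, or lets $v_0\to\infty$.

Spectral projections of $K$ for symmetric sets preserve $\cH_\RR$.
Choose $0\ne h\in\cH_\RR$ with spectral support in a small compact neighbourhood of $\{\pm v_0\}$.
The field $a=W(h)$ is self-adjoint and entire for $\sigma$.
Normalize $h$ so that $\zeta=\Delta^{1/4}h$ is a unit vector, and let $\nu$ be the spectral measure of $K$ at $\zeta$.
It is symmetric, since $J\zeta=\zeta$.

We use Araki's perturbation theory \cite{Ara73}, \cite[Chapter~12]{OP93}.
For real $\eps$, the operator $D_\eps=\exp(\log\D+\eps a)$ is the density of a normal positive functional $\ph_\eps$.
With $Z(\eps)=\ph_\eps(1)$, one has $D(\ph_\eps/Z\Vert\ph)=\eps Z'/Z-\log Z$.
For $0<\theta\le1$, the Dyson expansion gives $D_\eps^\theta=\D^{\theta/2}x_{\theta,\eps}\D^{\theta/2}$, where
\[
 x_{\theta,\eps}=\sum_{n\ge0}\eps^n\int_{-\theta/2<u_1<\cdots<u_n<\theta/2}
 \sigma_{-iu_1}(a)\cdots\sigma_{-iu_n}(a)\,du\ \in\cM_+ .
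\]
The coefficient of $\eps^n$ has degree at most $n$ and norm at most $C^n/n!$.
Put
\[
 S_\theta(v)=\frac{2\sinh(\theta v/2)}v,\qquad
 G_\theta(v)=\int_0^\theta(\theta-u)\cosh\big((u-\tfrac12)v\big)\,du .
\]
Since $\ph(a\,\sigma_{-iu}(a))=\int\cosh((u-\frac12)v)\,d\nu(v)$, the first terms of the series give
\begin{equation}\label{eq:expansion}
 \Delta^{1/4}x_{\theta,\eps}\Omega=\Omega+\eps S_\theta(K)\zeta+O(\eps^2),\qquad
 \ph(x_{\theta,\eps})=1+\eps^2\int G_\theta\,d\nu+O(\eps^3).
\end{equation}
The first remainder is also $O(\eps^2)$ in the graph norm of $\cL^{1/2}$, by the bound on the degrees.
Now $Z(\eps)=\ph(x_{1,\eps})$ is analytic in $\eps$, and $G_1=S_1/2$.
Hence
\[
 \Ent_{2,\ph}(x_{1/2,\eps})=\eps Z'-Z\log Z=\frac{\eps^2}2\int S_1\,d\nu+O(\eps^3),\qquad
 \cE_{2,\ph}(x_{1/2,\eps})=\eps^2\int S_{1/2}^2\,d\nu+O(\eps^3).
\]
Letting $\eps\to0$ and then shrinking the neighbourhood of $\{\pm v_0\}$, we conclude that
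\[
 \alpha_2(\cL)\le\frac{2S_{1/2}(v_0)^2}{S_1(v_0)}=\frac1{F(v_0)} .\qedhere
\]
\end{proof}

\section{Hypercontractivity}

Throughout this section, $\cH_\RR\ne\{0\}$ and $\beta<\infty$.
We write $\norm{\Phi_t}_{p\to r}\le1$ if $\norm{\Phi_t(x)}_{r,\ph}\le\norm x_{p,\ph}$ for all $x\in\cM$.
The norms $\norm\cdot_{p,\ph}$ form an interpolation scale \cite{Kos84}, and $\Phi_t$ contracts each of them.
The norms with exponents $p$ and $p'$ are dual for the pairing $(y,x)=\ip{\Delta^{1/4}y\Omega}{\Delta^{1/4}x\Omega}$, for which $\Phi_t$ is symmetric.
In particular, $\norm\cdot_{r,\ph}$ is lower semicontinuous for convergence in any $\norm\cdot_{p,\ph}$.

\subsection{The exact time}

\begin{theorem}\label{thm:exact}
For $1<p\le2\le r<\infty$, we have $\norm{\Phi_t}_{p\to r}\le1$ if and only if $e^{-2t}\le B_p(\beta)/B_r(\beta)$.
\end{theorem}
\begin{proof}
We first note that
\begin{equation}\label{eq:jensen}
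 \norm{e_Ize_I}_{s,\tau}\le|I|^{1/s}\norm z_s\qquad(z\in L^s(\cM),\ 1\le s<\infty).
\end{equation}
For $z\ge0$, this follows from Jensen's trace inequality $\tau((e_Ize_I)^s)\le\tau(e_Iz^se_I)$ \cite{BK90} and \eqref{eq:trace}.
For general $z=w|z|$, apply H\"older's inequality to the product $(e_Iw|z|^{1/2})(|z|^{1/2}e_I)$.

Let $r>2$ and $a,b\in\cP$.
Choose $I,I'$ as in Lemma~\ref{lem:cutoff} for $b^*$.
Then $\rho_I^{1/r'}b=|I|^{-1/r'}e_I(\D^{1/r'}b)e_{I'}$, so \eqref{eq:jensen} for $I'$ and Proposition~\ref{prop:core} give
\[
 |\tr(\D^{1/r'}b\cdot a\D^{1/r})|
 =|\tau(\rho_I^{1/r'}b\cdot a\rho_I^{1/r})|
 \le\Big(\frac{|I'|}{|I|}\Big)^{1/r'}\norm{\D^{1/r'}b}_{r'}\,\ip a{\cF(b_r(K))a}^{1/2}.
\]
Let $R\to\infty$.
Since $\D^{1/r'}\cP$ is dense in $L^{r'}(\cM)$, we get $\norm{a\D^{1/r}}_r^2\le\ip a{\cF(b_r(K))a}$.
For $x\in\cP$, take $a=\sigma_{-i/(2r)}(x)$.
By \eqref{eq:scalar}, this reads
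\[
 \norm x_{r,\ph}^2\le\ip\xi{\cF(B_r(K))\xi}\le\ip\xi{B_r(\beta)^{\cL}\xi},\qquad \xi=\Delta^{1/4}x\Omega .
\]
By density, $\norm{\Phi_t}_{2\to r}\le1$ whenever $e^{-2t}\le1/B_r(\beta)$; the case $r=2$ is trivial.
By duality, $\norm{\Phi_t}_{p\to2}\le1$ whenever $e^{-2t}\le1/B_{p'}(\beta)=B_p(\beta)$.
Composing the two maps proves sufficiency.

For necessity, we use the elements from the proof of Theorem~\ref{thm:main}, with $v_0=\beta$.
Put $\theta=1/p$ and $\vartheta=1/r'$, and let $\lambda\in\RR$.
Since $\norm{x_{\theta,\eps}}_{p,\ph}=Z(\eps)^\theta$, the assumed contraction implies
\[
 \big(x_{\vartheta,\lambda\eps},\Phi_t(x_{\theta,\eps})\big)\le Z(\eps)^\theta Z(\lambda\eps)^\vartheta .
\]
By \eqref{eq:expansion}, the left side is $\ph(x_{\theta,\eps})\ph(x_{\vartheta,\lambda\eps})+e^{-t}\lambda\eps^2\int S_\theta S_\vartheta\,d\nu+O(\eps^3)$.
Compare the coefficients of $\eps^2$, using the identity $\theta G_1-G_\theta=\frac12S_\theta S_{1-\theta}$, and shrink the spectral support of $h$.
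At $v=\beta$, we find
\[
 2e^{-t}\lambda S_\theta S_\vartheta\le S_\theta S_{1-\theta}+\lambda^2S_\vartheta S_{1-\vartheta}\qquad(\lambda\in\RR).
\]
Hence $e^{-2t}\le S_{1-\theta}S_{1-\vartheta}/(S_\theta S_\vartheta)=B_p(\beta)/B_r(\beta)$.
\end{proof}

\subsection{The Gross curve}
Here we follow the argument of Gross \cite{Gro75}, with the Stroock-Varopoulos comparison.
We need one further result, due to Hiai and Jen\v cov\'a \cite[Section~6]{HJ24}.
For a normal state with density $\rho$, and $0<\delta<1\le z$,
\begin{equation}\label{eq:HJ}
 \frac1{\delta-1}\log\tr\Big[\big(\D^{(1-\delta)/(2z)}\rho^{\delta/z}\D^{(1-\delta)/(2z)}\big)^z\Big]\le D(\rho\Vert\ph).
\end{equation}
Indeed, they prove that the left side increases to the right side as $\delta\uparrow1$.

\begin{corollary}\label{cor:gross}
For $1<p<r<\infty$,
\[
 \norm{\Phi_t}_{p\to r}\le1\quad\text{whenever}\quad
 t\ge\frac\beta{8\tanh(\beta/4)}\log\frac{r-1}{p-1}.
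\]
No smaller coefficient works for all such pairs.
\end{corollary}
\begin{proof}
The coefficient is $F(\beta)/4$.
If a coefficient $C$ works, Theorem~\ref{thm:exact} gives $C\log(r-1)\ge\frac12\log B_r(\beta)$ for all $r>2$.
Letting $r\downarrow2$, we get $C\ge F(\beta)/4$ from \eqref{eq:scalar}.

To prove the estimate, first let $x\in\cP$ be positive and invertible, and put $\Lambda(t,s)=\log\norm{\Phi_t(x)}_{s,\ph}$ for $1<s<\infty$.
This function is continuous by interpolation, and is $C^1$ in $t$ by the uniform smoothness of $L^s(\cM)$.
Let $\rho$ be the faithful state density for which $\rho^{1/s}$ is proportional to $\D^{1/(2s)}\Phi_t(x)\D^{1/(2s)}$.
For $u>0$ and $\cos\theta=e^{-u}$, put
\[
 m_\delta=\tr\big(\alpha_\theta(\rho)^\delta\rho^{1-\delta}\big),\qquad0\le\delta\le1 .
\]
Since $\bE\alpha_{\pm\theta}=\Phi_u$ on $\cM$, we have $m_\delta=m_{1-\delta}$, and
\[
 \lim_{u\downarrow0}\frac{1-m_{1/s}}u=-\partial_t\Lambda(t,s),\qquad
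 \lim_{u\downarrow0}\frac{1-m_{1/2}}u=\norm{\cL^{1/2}\rho^{1/2}}^2 .
\]
The numbers $m_\delta$ are the moments of the spectral measure at $\rho^{1/2}$ of the relative modular operator of $\alpha_\theta(\rho)$ and $\rho$.
Integrating the Cauchy-Schwarz inequality
\[
 (\lambda^{1/s}-1)(\lambda^{1/s'}-1)\ge\frac4{ss'}(\lambda^{1/2}-1)^2,\qquad\lambda>0,
\]
against this measure gives $1-m_{1/s}\ge\frac4{ss'}(1-m_{1/2})$.
Proposition~\ref{prop:lsi} now yields
\[
 D(\rho\Vert\ph)\le-\tfrac14F(\beta)\,ss'\,\partial_t\Lambda(t,s).
\]
For $1<s_1<s$, \eqref{eq:HJ} with $\delta=s_1/s$ and $z=s_1$ says that $\Lambda(t,s)-\Lambda(t,s_1)\le(1/s_1-1/s)D(\rho\Vert\ph)$.
Therefore
\[
 \Lambda(t,s_1)\ge\Lambda(t,s)+\Big(\frac1{s_1}-\frac1s\Big)\frac{F(\beta)ss'}4\,\partial_t\Lambda(t,s).
\]
Let $s(t)=1+(p-1)e^{4t/F(\beta)}$, so that $\frac d{dt}(1/s)=-4/(F(\beta)ss')$.
Apply the last inequality at time $t-u$, with $s=s(t)$ and $s_1=s(t-u)$.
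We obtain
\[
 \Lambda(t-u,s(t-u))\ge\Lambda(t-u,s(t))+(u+o(u))\,\partial_t\Lambda(t-u,s(t))=\Lambda(t,s(t))+o(u).
\]
The continuous function $\Lambda(t,s(t))$ is thus nonincreasing.
This proves the estimate for positive invertible $x\in\cP$, and then for all positive $x\in\cP$.

For general $x\in\cM$, we use the usual reduction to positive inputs \cite{Aud09}.
Factor $\D^{1/(2p)}x\D^{1/(2p)}=z_1^*z_2$ with $\norm{z_i}_{2p}^2=\norm x_{p,\ph}$.
Choose $a_n,c_n\in\cP$ such that $a_n\D^{1/(2p)}\to z_1$ and $c_n\D^{1/(2p)}\to z_2$ in $L^{2p}(\cM)$.
Complete positivity and H\"older's inequality give
\[
 \norm{\Phi_t(a_n^*c_n)}_{r,\ph}^2
 \le\norm{\Phi_t(a_n^*a_n)}_{r,\ph}\norm{\Phi_t(c_n^*c_n)}_{r,\ph}
 \le\norm{a_n^*a_n}_{p,\ph}\norm{c_n^*c_n}_{p,\ph}\longrightarrow\norm x_{p,\ph}^2 .
\]
Since $a_n^*c_n\to x$ in $\norm\cdot_{p,\ph}$, lower semicontinuity finishes the proof.
\end{proof}

\end{document}
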